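# A sharp discrete Markus–Yamabe theorem in the plane and the global dynamics of three-species competition maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $C^1$ map $G$ of the plane can have a fixed point and a Jacobian of spectral radius less than one everywhere, and still have periodic orbits and horseshoes. We prove that the fixed point is nevertheless globally asymptotically stable for $(1-\alpha)I+\alpha G$ whenever $0<\alpha\le 1/2$, and that $1/2$ cannot be increased. The method yields a Dulac-type criterion for three-dimensional competitive maps that excludes all nontrivial compact invariant sets. We deduce that every orbit of the three-species Ricker model in class 32 converges to a fixed point, for arbitrary growth rates in $(0,1]$. This was the one class among the 33 in which the existence of sustained oscillations was undecided. The same holds for an open family of Leslie–Gower models that includes all those with identical growth rates.

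## 1. Statement of results

### 1.1. Introduction

Two standard models of competition among three species with nonoverlapping generations are the Ricker map

$$T_i(x)=x_i\exp\big(r_i(1-(Ax)_i)\big),\qquad i=1,2,3,\tag{1.1}$$

and the Leslie–Gower map

$$T_i(x)=\frac{(1+r_i)x_i}{1+r_i(Ax)_i},\qquad i=1,2,3.\tag{1.2}$$

Here $r_i>0$, the matrix $A=(a_{ij})$ has positive entries, and units are chosen so that $a_{ii}=1$.

Zeeman [19] divided the corresponding Lotka–Volterra flows into 33 classes. She showed that all trajectories converge in classes 1–25 and that periodic orbits occur in classes 26–31. Van den Driessche and Zeeman [18] then excluded periodic orbits in classes 32 and 33 by a Dulac-type argument.

The same classes describe (1.1) and (1.2) when these maps have a carrying simplex [10, 11, 13]. Orbits converge in classes 1–25 [11, 15], and convergence in class 33 is stated in [9, 11]. Neimark–Sacker bifurcations occur in classes 26–31 and not in class 32. Niu, Wang and Xie [16] recently proved convergence in classes 28–33 for a seasonal model with identical rates, by conjugating its Poincaré map to a time map of a flow. They point out that classes 28–32 remain open for the discrete models. In class 32, even the existence of a nonconvergent orbit has been undecided.

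The difficulty is that Dulac's argument does not transfer to maps. Expansion of area excludes invariant closed curves, but it does not exclude periodic orbits or horseshoes.

The Markus–Yamabe problem shows the same contrast. A zero of a planar vector field is globally asymptotically stable if the Jacobian is Hurwitz everywhere [5, 6, 7]. The analogue for maps, proposed by LaSalle [14], is false: Szlenk found a counterexample with an orbit of period four [4], and there are counterexamples with horseshoes [1, 20]. The positive results known to us require further structure, such as a polynomial or triangular map [4], or an invariant ray [2].

This leads to the following question. *Which conditions on the Jacobian eigenvalues alone force a planar map to have trivial dynamics?* We find such a condition, show that it is sharp within a natural family, and apply it to the competition models.

### 1.2. Precise statement of results

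We write $\rho$ for the spectral radius, $I$ for the identity and $\mathbf 1=(1,1,1)^T$. The relation $u\gg v$ means that every coordinate of $u-v$ is positive.

**Theorem 1.1 (Discrete Markus–Yamabe theorem).** *Let $G:\mathbb R^2\to\mathbb R^2$ be a $C^1$ map with $G(0)=0$ and $\rho(DG(y))<1$ for all $y$. Put $G_\alpha=(1-\alpha)I+\alpha G$.*

*(a) If $0<\alpha\le1/2$, then $0$ is globally asymptotically stable for $G_\alpha$.*

*(b) For every $\alpha\in(1/2,1]$ there is a real-analytic $G$ satisfying the hypotheses for which $G_\alpha$ has an orbit of minimal period four.*

Part (a) says that a fixed point of a planar $C^1$ map is globally asymptotically stable whenever all Jacobian eigenvalues lie in

$$\mathbb D=\{\lambda:|\lambda-\tfrac12|<\tfrac12\}=\{\lambda\neq0:\operatorname{Re}(1/\lambda)>1\}.$$

No dissipativity, surjectivity or uniformity is assumed. In particular, the backward Euler method preserves the global stability of every planar Hurwitz vector field with a zero, for every step size.

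Next consider a map $T_i(x)=x_i\exp(-\varphi_i(x))$, where $\varphi\in C^1(\mathbb R^3_+,\mathbb R^3)$. Put

$$M(x)=\Big(x_j\frac{\partial\varphi_i}{\partial x_j}\Big)_{i,j},\qquad \Omega=\{x\in(0,1]^3:\rho(M(x))\le1\}.$$

We assume:

**(H)** All $\partial\varphi_i/\partial x_j$ are positive, each $\varphi_i$ is a convex function of $(\log x_1,\log x_2,\log x_3)$, and $T(\Omega)\subset\Omega$.

**Theorem 1.2 (Dulac criterion for competitive maps).** *Assume (H). Suppose that a constant vector $e\gg0$ satisfies $\operatorname{adj}(M)e\gg0$ on $\Omega$, and that one of the following holds throughout $\Omega$:*

*(i) $Me\gg(\operatorname{tr}M)e$;*

*(ii) $(\operatorname{tr}M)e-Me\gg2\operatorname{adj}(M)e$.*

*Then every nonempty compact set $K\subset\Omega$ with $T(K)=K$ is a single fixed point.*

The matrix $A$ is in *class 32* if $a_{ij}>1$ for all $i\ne j$ and $\operatorname{adj}(A)\mathbf 1\gg0$. It is in *class 33* if $a_{ij}<1$ for all $i\neq j$ and $\operatorname{adj}(A)\mathbf 1\gg0$. Let $R=\operatorname{diag}(r_1,r_2,r_3)$.

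**Theorem 1.3 (Global dynamics for classes 32 and 33).**

*(a) Let $A$ be in class 32. Let $T$ be either the Ricker map with all $r_i\le1$, or the Leslie–Gower map with $RAR^{-1}$ also in class 32. Then every orbit in $\mathbb R^3_+$ converges to a fixed point. For Lebesgue almost every initial state, exactly one species survives.*

*(b) Let $A$ be in class 33. Let $T$ be either the Ricker map with $r_i(1+a_{ij})\le1$ for all $i\ne j$, or the Leslie–Gower map with $RAR^{-1}$ also in class 33. Then every orbit converges to a fixed point, and the positive fixed point is globally asymptotically stable in the open orthant.*

Part (a) covers all class 32 Ricker maps that satisfy the carrying simplex conditions of [10, 11], since those conditions force $r_i<1$. For Leslie–Gower maps, the additional hypothesis is an open condition and holds whenever $r_1=r_2=r_3$. We claim no priority for convergence in class 33. Part (b) is included because the same method proves it independently of [9, 11].

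## 2. Preliminaries

Let $\mathcal M$ be the set of $C^1$ maps $F:\mathbb R^2\to\mathbb R^2$ with $\operatorname{tr}DF>0$ and $\det DF>0$ everywhere. Equivalently, all eigenvalues of $DF$ have positive real part. We use two published results.

**Lemma 2.1 (Feßler [5], Glutsyuk [6], Gutierrez [7]).** *Every $F\in\mathcal M$ is injective. If $F(0)=0$, then every solution of $\dot z=-F(z)$ tends to $0$.*

**Lemma 2.2 (Gutierrez and Nguyen Van Chau [8]).** *Let $Y:\mathbb R^2\to\mathbb R^2$ be $C^1$. If, for some $\lambda>0$, no Jacobian matrix of $Y$ has a real eigenvalue in $(-\lambda,\lambda)$, then $Y$ is injective and has convex image.*

**Lemma 2.3.** *If $F\in\mathcal M$ and $\lambda>0$, then $F+\lambda I$ is a diffeomorphism of $\mathbb R^2$. Moreover, on any given ball, $F$ agrees with a diffeomorphism of $\mathbb R^2$ that belongs to $\mathcal M$.*

*Proof.* We may assume $F(0)=0$. If $F+\lambda I$ is not onto, Lemma 2.2 puts its image in a half-plane $\{y\cdot\nu<c\}$ with $c>0$. Then $-F(z)\cdot\nu>0$ whenever $z\cdot\nu>c/\lambda$, which contradicts Lemma 2.1.

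Now let $\chi$ be smooth, compactly supported and equal to $1$ on the ball. For small $\varepsilon>0$, the map $F+\varepsilon(1-\chi)I$ lies in $\mathcal M$. It equals $F+\varepsilon I$ outside a compact set. It is therefore proper, and hence a diffeomorphism. ∎

We also record the fixed points of (1.1) and (1.2) in classes 32 and 33. Since $A\operatorname{adj}(A)\mathbf 1=(\det A)\mathbf 1$, we have $\det A>0$, and $p=A^{-1}\mathbf 1$ is the unique positive fixed point. The other fixed points are $0$, the coordinate unit vectors $q_i$, and one point $v^k$ in each open face $\{x_k=0,\ x_i,x_j>0\}$. A Schur complement gives

$$(\operatorname{adj}(A)\mathbf 1)_k=(1-a_{ij}a_{ji})\big(1-(Av^k)_k\big),\qquad\{i,j,k\}=\{1,2,3\}.$$

Thus our definitions agree with the table in [16]. At each $q_i$ and $v^k$, every absent species $j$ satisfies

$$\varphi_j>0\ \text{ in class 32},\qquad\varphi_j<0\ \text{ in class 33}.\tag{2.1}$$

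## 3. The global dynamics

### 3.1. Vector fields at the vertices of a convex polygon

A *polygon* is the convex hull of a nonempty finite set in the plane. We say that $F$ *points into* a polygon $H$ at $w\in H$ if $w+sF(w)\in H$ for some $s>0$.

A field of positive divergence cannot point inward along the whole boundary of a region. We show that a field in $\mathcal M$ cannot even do so at all the vertices of a polygon. The proof rolls a supporting line around the polygon and attaches to it a flux integral that strictly increases. The use of flux integrals along auxiliary curves goes back to Olech [17] and to [5, 7].

Until the end of Proposition 3.3, let $F\in\mathcal M$ be a diffeomorphism of $\mathbb R^2$ with $F(0)=0$. Then $Z=F^{-1}$ also belongs to $\mathcal M$. For $\theta,t\in\mathbb R$, put

$$\tau=(\cos\theta,\sin\theta),\quad \nu=(\sin\theta,-\cos\theta),\quad \xi(\theta,t)=Z(t\tau)\cdot\tau,\quad\eta(\theta,t)=Z(t\tau)\cdot\nu .$$

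Then $\tau'=-\nu$, $\nu'=\tau$ and $\det(w,\tau)=w\cdot\nu$. With $DZ$ evaluated at $t\tau$, we have $\xi_t=\tau\cdot DZ\,\tau$, $\eta_t=\nu\cdot DZ\,\tau$ and

$$\eta_\theta=\xi-t\,\nu\cdot DZ\,\nu=(t\xi)_t-t\operatorname{tr}DZ.\tag{3.1}$$

If $\eta_t=0$, then $DZ$ is triangular in the basis $\tau,\nu$. In that case $\nu\cdot DZ\,\nu$ is a real eigenvalue, so it is positive. Therefore

$$t>0,\ \ \eta_t=0\quad\Longrightarrow\quad\eta_\theta<\xi.\tag{3.2}$$

We also have the ordering property

$$t_1<t_2,\ \ \eta(\theta,t_1)=\eta(\theta,t_2)\quad\Longrightarrow\quad\xi(\theta,t_1)<\xi(\theta,t_2).\tag{3.3}$$

Indeed, otherwise $Z(t_2\tau)-Z(t_1\tau)=-s\tau$ with $s>0$. Then $F+\lambda I$ fails to be injective for $\lambda=(t_2-t_1)/s$.

**Lemma 3.1.** *Suppose that $w\cdot\nu>0$ and $F(w)\cdot\nu\le0$.*

*(i) If $\det(w,F(w))>0$, there is $t>0$ with $\eta(\theta,t)=w\cdot\nu$ and $\xi(\theta,t)\le w\cdot\tau$.*

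*(ii) If $\det(w,F(w))<0$, there is $t<0$ with $\eta(\theta,t)=w\cdot\nu$ and $\xi(\theta,t)\ge w\cdot\tau$.*

*Proof.* By Lemma 2.3, the equation $z+sF(z)=w$ has a unique solution $z(s)$ for each $s\ge0$. By uniqueness and the implicit function theorem, $z(s)$ is continuous. The same argument, applied to $F(z)+s^{-1}(z-w)=0$, gives $z(s)\to0$ as $s\to\infty$. Hence $sF(z(s))\to w$.

The vector $F(z(s))$ is never equal to $-\mu w$ with $\mu\ge0$. Otherwise $z(s)=(1+s\mu)w\neq0$ would be a second zero of the injective map $F+\frac{\mu}{1+s\mu}I$. The oriented angle from $w$ to $F(z(s))$ is therefore a continuous function of $s$ with values in $(-\pi,\pi)$, and it tends to $0$.

The angle $\gamma$ from $w$ to $\tau$ lies in $(0,\pi)$. In case (i), the angle from $w$ to $F(w)$ lies in $[\gamma,\pi)$. Hence $F(z(s))=t\tau$ for some $s\ge0$ and $t>0$. In case (ii), it lies in $(-\pi,\gamma-\pi]$, and the same equation holds with $t<0$. In both cases $Z(t\tau)=w-st\tau$, which proves the claim. ∎

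Let $H\ni0$ be a polygon, with support function $h(\theta)=\max_{w\in H}w\cdot\nu$. The one-sided derivatives $h'_-(\theta)\le h'_+(\theta)$ are the least and greatest values of $w\cdot\tau$ on the face $\{w\in H:w\cdot\nu=h(\theta)\}$.

Call $\theta$ *admissible* if $h(\theta)>0$ and some $t>0$ satisfies $\eta(\theta,t)=h(\theta)$ and $\xi(\theta,t)\le h'_-(\theta)$. For such $\theta$, let $t_*(\theta)$ be the least positive solution of $\eta(\theta,t)=h(\theta)$, and define

$$L(\theta)=\int_0^{t_*(\theta)}\big(h(\theta)-\eta(\theta,t)^+\big)\,dt,\qquad \eta^+=\max(\eta,0).$$

The integrand lies between $0$ and $h(\theta)$.

**Lemma 3.2.** *$L$ is strictly increasing on every interval of admissible angles.*

*Proof.* Fix $\theta$ in the interval. Write $t_*=t_*(\theta)$ and $\xi_*=\xi(\theta,t_*)$. By (3.3), $\xi_*\le h'_-(\theta)$. Freeze the upper limit of integration and set

$$\Phi(\vartheta)=\int_0^{t_*}\big(h(\vartheta)-\eta(\vartheta,t)^+\big)\,dt.$$

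Let $E_+,E_0,E_-\subset[0,t_*]$ be the sets where $\eta(\theta,\cdot)$ is positive, zero and negative. By dominated convergence,

$$\Phi'_+(\theta)=t_*h'_+(\theta)-\int_{E_+}\eta_\theta\,dt-\int_{E_0}(\eta_\theta)^+\,dt .$$

We have $0\in E_0$ and $\xi(\theta,0)=0$, so (3.3) shows that $t\xi$ is increasing on $E_0$. This has two consequences. First, $(t\xi)_t\ge0$ at every nonisolated point of $E_0$, and (3.1) gives $(\eta_\theta)^+\le(t\xi)_t$ almost everywhere on $E_0$. Second, each component of $E_-$ has both endpoints in $E_0$, so $\int_{E_-}(t\xi)_t\,dt\ge0$. Using (3.1) on $E_+$, we obtain

$$\Phi'_+(\theta)\ge t_*\big(h'_+(\theta)-\xi_*\big)+\int_{E_+}t\operatorname{tr}DZ\,dt>0.\tag{3.4}$$

We next show that $L$ is left-continuous at $\theta$, and that $L(\vartheta)>L(\theta)$ for $\vartheta$ slightly larger than $\theta$. By compactness, for each small $\delta>0$,

$$\eta(\vartheta,\cdot)<h(\vartheta)\ \text{ on }[0,t_*-\delta]\quad\text{for all }\vartheta\text{ near }\theta.\tag{3.5}$$

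*Case 1: $\eta_t(\theta,t_*)\ne0$.* By (3.5) and the implicit function theorem, $t_*(\cdot)$ is Lipschitz near $\theta$. The integrand vanishes at $(\theta,t_*)$, so $L(\vartheta)=\Phi(\vartheta)+O(|\vartheta-\theta|^2)$. Both claims follow from this and (3.4).

*Case 2: $\eta_t(\theta,t_*)=0$.* By (3.2), there is a constant $c<h'_-(\theta)\le h'_+(\theta)$ such that $\eta_\theta<c$ near $(\theta,t_*)$.

For $\vartheta$ slightly larger than $\theta$, this and (3.5) give $\eta(\vartheta,\cdot)<h(\vartheta)$ on $[0,t_*]$. Thus $t_*(\vartheta)>t_*$ and $L(\vartheta)\ge\Phi(\vartheta)>L(\theta)$.

For $\vartheta$ slightly smaller than $\theta$, we get $\eta(\vartheta,t_*)>h(\vartheta)$, so $t_*(\vartheta)<t_*$. By (3.5), $t_*(\vartheta)\to t_*$ as $\vartheta\uparrow\theta$. This gives left continuity.

Finally, take $\theta_1<\theta_2$ in the interval, and choose $\theta'\in(\theta_1,\theta_2)$ with $L(\theta')>L(\theta_1)$. By left continuity, the set $\{\vartheta\in[\theta',\theta_2]:L(\vartheta)\ge L(\theta')\}$ contains its supremum. Since $L$ increases to the right of every point, that supremum is $\theta_2$. ∎

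**Proposition 3.3.** *Let $H$ be a polygon containing $0$ and a point $a$. Suppose that $F$ points into $H$ at every vertex other than $a$.*

*(i) If $a=0$, then $H=\{0\}$.*

*(ii) Let $b,\delta,C>0$. Suppose that $|Z(y)|\le b$ for $|y|\le\delta$, and that $|F(z)|\le C$ whenever $z+sF(z)=a$ with $s\ge0$. Then every $w\in H$ satisfies*
$$|w|\le|a|+b+C|a|/\delta.$$

*Proof.* Let $w\notin\{0,a\}$ be a vertex. The vector $F(w)$ is not a nonpositive multiple of $w$, because $F+\mu I$ is injective for $\mu\ge0$. It is not a positive multiple either, because $w$ is extreme and $0\in H$. Hence $\det(w,F(w))\neq0$, and $H$ has nonempty interior.

Fix such a vertex $w_0$. After conjugating by a reflection, we may assume $\det(w_0,F(w_0))>0$. List the vertices counterclockwise and periodically as $w_0,w_1,\dots$. Let $\theta_j$ be the direction of $w_{j+1}-w_j$, chosen to increase with $j$.

Suppose that $w_j\neq a$ and $\det(w_j,F(w_j))>0$. Let $\theta\in(\theta_{j-1},\theta_j]$. Then

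$$h(\theta)=w_j\cdot\nu,\qquad h'_-(\theta)=w_j\cdot\tau,\qquad F(w_j)\cdot\nu\le0.$$

If $h(\theta)=0$, the face would contain $0$, so $w_j=-s\tau$ with $s>0$. This would give $\det(w_j,F(w_j))=sF(w_j)\cdot\nu\le0$. Hence $h(\theta)>0$, and $\theta$ is admissible by Lemma 3.1(i). In particular $w_{j+1}\neq0$.

If also $w_{j+1}\ne a$, then $\det(w_{j+1},F(w_{j+1}))>0$. Otherwise Lemma 3.1 gives $t_-<0<t_+$ with $\eta(\theta_j,t_\pm)=h(\theta_j)$ and

$$\xi(\theta_j,t_-)\ge w_{j+1}\cdot\tau>w_j\cdot\tau\ge\xi(\theta_j,t_+),$$

contrary to (3.3).

The induction therefore continues until a vertex equals $a$. If this never happens, all angles are admissible. Then $L$ is both strictly increasing and $2\pi$-periodic, which is impossible. Since the induction never reaches $0$, this proves (i).

For (ii), take $w_0$ farthest from $0$. We may assume $|w_0|>\max(|a|,b)$. Let $w_{m+1}$ be the first vertex equal to $a$. The point $z=Z(t_*(\theta_m)\tau)$ lies on the supporting line through $w_m$ and $a$, and $z\cdot\tau\le w_m\cdot\tau<a\cdot\tau$. Thus $a=z+sF(z)$ for some $s>0$. It follows that $t_*(\theta_m)=|F(z)|\le C$, and so $L(\theta_m)\le C|a|$.

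Choose $\theta\in(\theta_{-1},\theta_0)$ with $\nu=w_0/|w_0|$. On $[0,\delta]$ we have $\eta(\theta,\cdot)\le b<|w_0|=h(\theta)$. Lemma 3.2 now gives

$$\delta(|w_0|-b)\le L(\theta)\le L(\theta_m)\le C|a|.\qquad∎$$

The next statement allows small errors. This will let us avoid any smoothness assumption on the carrying simplex.

**Proposition 3.4.** *Let $K\subset\mathbb R^2$ be nonempty and compact, and let $F_k\in\mathcal M$ for $k\ge1$. Suppose that on each ball, all the $DF_k$ take values in one compact set of matrices with positive trace and determinant. If*

$$\max_{w\in K}\operatorname{dist}\big(w+F_k(w),K\big)\to0,$$

*then $K$ is a single point.*

*Proof.* First, no $F\in\mathcal M$ points into a polygon at all its vertices unless the polygon is a point. Indeed, by Lemma 2.3 we may take $F$ to be a diffeomorphism. Translate its zero to the origin, add the origin to the polygon, and apply Proposition 3.3(i).

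Suppose that $K$ contains three noncollinear points. Take a disc of centre $c$ and radius $\varrho$ inside their triangle. Let $\chi$ be smooth, compactly supported and equal to $1$ on $K$. Fix $\varepsilon>0$ so small that

$$\tilde F_k(w)=F_k(w)+\varepsilon\chi(w)(c-w)$$

lies in $\mathcal M$ for every $k$. Choose a finite $(\varepsilon\varrho/2)$-dense set $K'\subset K$ containing the three points. For large $k$ and each $w\in K'$, we can write $w+F_k(w)=w'+\zeta$ with $w'\in K'$ and $|\zeta|<\varepsilon\varrho$. Then

$$w+\frac{\tilde F_k(w)}{1+\varepsilon}=\frac{w'+\varepsilon(c+\zeta/\varepsilon)}{1+\varepsilon}\in\operatorname{conv}K'.$$

This contradicts the first paragraph.

Suppose instead that $\operatorname{conv}K$ is a nondegenerate segment. Add bump functions to $F_k$ near the two endpoints so that $w+\tilde F_k(w)\in K$ at both. These corrections can have fixed supports and $C^1$ norms tending to zero. Thus $\tilde F_k\in\mathcal M$ for large $k$, and we obtain the same contradiction. ∎

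### 3.2. Global stability of planar maps

*Proof of Theorem 1.1(a).* Put $S=G_\alpha$. Its Jacobian eigenvalues lie in $\mathbb D$. Hence $0$ is locally asymptotically stable, and both $S$ and $I-S$ belong to $\mathcal M$.

Given a ball $B$ centred at $0$, take a smooth compactly supported $\chi$ equal to $1$ on $B$, and put

$$\tilde S=S+\varepsilon(1-\chi)\big(\tfrac12I-S\big).$$

For small $\varepsilon>0$, its Jacobian eigenvalues still lie in $\mathbb D$. Outside a compact set,

$$\tilde S=(1-\varepsilon)S+\tfrac\varepsilon2I,\qquad I-\tilde S=(1-\varepsilon)(I-S)+\tfrac\varepsilon2I.$$

By Lemma 2.3 both maps are proper, so both are diffeomorphisms. Consequently

$$F_B=\tilde S^{-1}-I=(I-\tilde S)\circ\tilde S^{-1}$$

is a diffeomorphism in $\mathcal M$, and

$$F_B(S(y))=y-S(y)\qquad(y\in B).\tag{3.6}$$

Let $y_j=S^j(y_0)$ be an orbit, and put $a=y_1$. We first show that the orbit is bounded.

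For $s>0$, the map $(1-s)S+sI$ is a diffeomorphism. This follows from Lemma 2.3, applied to $S$ if $s<1$ and to $I-S$ if $s>1$. Let $y(s)$ be the preimage of $a$ under this map, and set $y(0)=y_0$. By uniqueness and the implicit function theorem, $y(s)$ is continuous on $[0,\infty)$. The same argument for the equation $(I-S)(y)+s^{-1}(S(y)-a)=0$ gives $y(s)\to0$ as $s\to\infty$. So the curve $y(s)$ is bounded, and $|y(s)-S(y(s))|\le C$ for some $C>0$.

Let $B_1$ be the closed unit ball and $b=\max_{B_1}|S|$. Choose $\delta>0$ such that $(I-S)(B_1)$ contains $\delta B_1$.

Given $N$, let $B$ contain $B_1$, the curve $y(s)$ and the points $y_0,\dots,y_N$. By (3.6) and the injectivity of $I+sF_B$, the constants $b,\delta,C$ satisfy the hypotheses of Proposition 3.3(ii) for $F_B$. Moreover, $y_j+F_B(y_j)=y_{j-1}$ for $2\le j\le N$. So $F_B$ points into $\operatorname{conv}\{0,y_1,\dots,y_N\}$ at every vertex other than $a$. We conclude that

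$$|y_N|\le|a|+b+C|a|/\delta,$$

and this bound does not depend on $N$.

The set $K=\omega(y_0)\cup\{0\}$ is now compact, and $S(K)=K$. If $B\supset K$, then (3.6) gives $w+F_B(w)\in K$ for all $w\in K$. By Proposition 3.4, $K=\{0\}$. ∎

*Proof of Theorem 1.1(b).* Like Szlenk's example, ours has fourfold rotational symmetry. Identify $\mathbb R^2$ with $\mathbb C$ and write $z=z_1+iz_2$. For $\varepsilon,c>0$ and an odd integer $m\ge3$, put

$$F(z)=\varepsilon z+ic\,(z_1^m+iz_2^m).$$

Then $\operatorname{tr}DF=2\varepsilon$ and $\det DF\ge\varepsilon^2$, so $F\in\mathcal M$. Also $F(iz)=iF(z)$.

By Lemma 2.3, $G=2(I+F)^{-1}-I$ is a real-analytic map of the whole plane. It fixes $0$ and commutes with multiplication by $i$. Its Jacobian eigenvalues have the form $(1-\lambda)/(1+\lambda)$ with $\operatorname{Re}\lambda>0$, so $\rho(DG)<1$.

With $\beta=2\alpha-1\in(0,1]$, we have

$$G_\alpha(z+F(z))=z-\beta F(z).$$

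Put $\kappa=(1+i)/(\beta-i)$, so that $1-\beta\kappa=-i(1+\kappa)$. If $F(z)=\kappa z$ for some $z\ne0$, then $y=(1+\kappa)z\neq0$ satisfies $G_\alpha(y)=-iy$ and has minimal period four.

It remains to solve $c(z_1^m+iz_2^m)=-i(\kappa-\varepsilon)z$. For small $\varepsilon$, the number

$$-i(\kappa-\varepsilon)=\frac{(1+\beta)+i(1-\beta)}{1+\beta^2}+i\varepsilon$$

has argument $\gamma\in(0,\pi/4)$. Take $z=s+i$ with $0<s<1$. The argument of $(s^m+i)/(s+i)$ is $\arctan s-\arctan s^m$. For large $m$, this takes the value $\gamma$ at some $s$. Now choose $c$ to match the moduli. ∎

### 3.3. Invariant sets of competitive maps

Assume (H). In this subsection we use the coordinates $u_i=\log x_i$, keeping the names $\varphi$, $M$, $\Omega$ and $K$. The map becomes $U(u)=u-\varphi(u)$, with derivative $I-M$. The set $\Omega$ is closed, and $\varphi$ is bounded on it.

**Lemma 3.5.** *(i) If $\tilde u\in\Omega$ and $U(\tilde u)\ll U(u)$, then $\tilde u\ll u$.*

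*(ii) Let $K\subset\Omega$ be compact with $U(K)=K$, and let $e\gg0$. There is $c>0$ with the following property. If $u\in K$, $\tilde u\in\Omega$, $d>0$ and $U^k(\tilde u)\le u-de$, then $\tilde u\le-ck\min(d,1)\mathbf 1$.*

*(iii) No two points of such a set $K$ are related by $\ll$.*

*Proof.* (i) By convexity,

$$(I-M(\tilde u))(u-\tilde u)\ge U(u)-U(\tilde u)\gg0.$$

Pairing with the left Perron vector of $M(\tilde u)$ excludes $\rho(M(\tilde u))=1$. The Neumann series then gives $u-\tilde u\gg0$.

(ii) Choose $u_j\in K$ with $u_0=u$ and $U(u_{j+1})=u_j$. Put $\tilde u_j=U^{k-j}(\tilde u)$ for $0\le j\le k$. By (i), $\tilde u_j\ll u_j$. Moreover,

$$u_{j+1}-\tilde u_{j+1}=u_j-\tilde u_j+\varphi(u_{j+1})-\varphi(\tilde u_{j+1}).$$

So the differences increase with $j$ and are at least $de$. Each increment is therefore at least $\varphi(u_{j+1})-\varphi(u_{j+1}-de)$. By compactness of $K$, this is at least $c\min(d,1)\mathbf 1$. Summing and using $u_k\le0$ proves (ii).

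(iii) Otherwise (ii) would make a backward orbit in $K$ unbounded. ∎

The proof works in any dimension, so the lemma also applies on coordinate faces and axes.

*Proof of Theorem 1.2.* Let $\pi$ be the orthogonal projection onto $e^\perp\cong\mathbb R^2$. Given $n\ge0$ with $n\cdot e=1$, define

$$N=\pi M(\pi|_{n^\perp})^{-1}:e^\perp\to e^\perp.$$

In a basis consisting of two vectors of $n^\perp$ followed by $e$, the map $N$ is represented by the leading $2\times2$ block of $M$. The last dual basis vector is $n$. Hence

$$\operatorname{tr}N=\operatorname{tr}M-n\cdot Me,\quad\det N=n\cdot\operatorname{adj}(M)e,\quad\det(I-N)=n\cdot\operatorname{adj}(I-M)e.\tag{3.7}$$

On $\Omega$, the matrix $M$ is positive and $\rho(M)\le1$. By Perron–Frobenius theory, $\operatorname{adj}(I-M)$ has positive entries. Thus $\det(I-N)>0$.

*Step 1: smooth surfaces.* We iterate a small simplex, an idea familiar from carrying simplex theory [12]. Let $\Sigma_0=\{u:\sum_i\exp u_i=\delta\}$. Choose $\delta$ so small that $\Sigma_0\subset\Omega$ and $\sum_i\exp u_i>\delta$ on $K$. Put $\Sigma_k=U^k(\Sigma_0)\subset\Omega$.

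We claim that each $\Sigma_k$ is a $C^1$ graph over all of $e^\perp$, with nonnegative normals. This holds for $k=0$. If it holds for $k$, set

$$S_k=\pi\circ U\circ(\pi|_{\Sigma_k})^{-1}.$$

The derivative of $S_k$ has the form $I-N$, so it is invertible. Also $S_k-I$ is bounded, uniformly in $k$. Hence $S_k$ is a diffeomorphism of $e^\perp$, and $\Sigma_{k+1}$ is a $C^1$ graph. If $n$ is normal to $\Sigma_k$, then $\operatorname{adj}(I-M)^Tn\gg0$ is normal to $\Sigma_{k+1}$ at the image point. This proves the claim. Since their normals are nonnegative, the graphs are uniformly Lipschitz.

*Step 2: approximation of $K$.* For $u\in K$, define $d_k(u)$ by $u-d_k(u)e\in\Sigma_k$. If $d_k(u)<0$, then Lemma 3.5(i), applied $k$ times, puts a point of $K$ strictly below a point of $\Sigma_0$. This is impossible. If $d_k(u)>0$, Lemma 3.5(ii) gives

$$ck\min(d_k(u),1)\le\log(3/\delta).$$

Thus $d_k\to0$ uniformly on $K$. It follows that $\pi$ is injective on $K$, and that

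$$S_k(\pi u)\to\pi U(u)\quad\text{uniformly for }u\in K.\tag{3.8}$$

It also follows that the parts of the $\Sigma_k$ over any fixed ball lie in one compact subset of $\Omega$. The normalized normals $n$ range over a compact set as well.

*Step 3: conclusion.* In case (i), put $F_k=S_k-I$. Its derivative is $-N$, which has positive trace and determinant by (3.7).

In case (ii), put $F_k=S_k^{-1}-I$. Its derivative is $N(I-N)^{-1}$, whose trace and determinant are

$$\frac{\operatorname{tr}N-2\det N}{\det(I-N)}>0\qquad\text{and}\qquad\frac{\det N}{\det(I-N)}>0.$$

The maps $S_k^{-1}$ move points by a uniformly bounded amount and are uniformly Lipschitz on each ball. So (3.8) gives $S_k^{-1}(\pi U(u))\to\pi u$ uniformly on $K$.

In both cases, $F_k$ and $\pi K$ satisfy the hypotheses of Proposition 3.4. Hence $\pi K$ is a point, and so is $K$. ∎

### 3.4. Global dynamics for classes 32 and 33

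For both models, $T_i(x)$ is at most the value of the one-species map at $x_i$. That map increases on $[0,1]$, fixes $1$, and lies below the diagonal beyond $1$. Hence $[0,1]^3$ is forward invariant, all orbits are bounded, and all limit sets lie in $[0,1]^3$.

**Lemma 3.6.** *The Ricker maps of Theorem 1.3 satisfy the hypotheses of Theorem 1.2 with $e=(r_1,r_2,r_3)^T$. Moreover, $\rho(M)\le1$ on $T(\mathbb R^3_+)$.*

*Proof.* Here $\varphi_i=r_i((Ax)_i-1)$ is convex in $\log x$, and $M=RA\operatorname{diag}(x)$. Put $\zeta_i=\exp\varphi_i(x)$. Since $r_i\le1$,

$$(M(Tx)\zeta)_i=r_i(Ax)_i\le\exp\big(r_i(Ax)_i-1\big)\le\zeta_i.$$

Thus $\rho(M(Tx))\le1$, and (H) holds.

With $D_j=r_jx_j$ and $\{i,j,k\}=\{1,2,3\}$, we have

$$\big(Me-(\operatorname{tr}M)e\big)_i=r_i\big((a_{ij}-1)D_j+(a_{ik}-1)D_k\big),$$

$$(\operatorname{adj}(M)e)_i=r_iD_jD_k\,(\operatorname{adj}(A)\mathbf 1)_i>0.$$

This proves condition (i) in class 32.

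In class 33, put $c_{ij}=1-a_{ij}\in(0,1)$ for $i\neq j$. Then

$$(\operatorname{adj}(A)\mathbf 1)_1=c_{12}c_{23}+c_{13}c_{32}-c_{23}c_{32}.$$

On $\Omega$ we have $1/D_2\ge2-c_{23}$ and $1/D_3\ge2-c_{32}$. So the first coordinate of $(\operatorname{tr}M)e-Me-2\operatorname{adj}(M)e$, divided by $r_1D_2D_3$, is at least

$$c_{12}(2-c_{32}-2c_{23})+c_{13}(2-c_{23}-2c_{32})+2c_{23}c_{32}.$$

This expression is affine in each of $c_{23}$ and $c_{32}$. At the corners of the unit square its values are $2c_{12}+2c_{13}$, $c_{13}$, $c_{12}$ and $2-c_{12}-c_{13}$, all of which are positive. The other coordinates follow by symmetry, so condition (ii) holds. ∎

**Lemma 3.7.** *The Leslie–Gower maps of Theorem 1.3 satisfy the hypotheses of Theorem 1.2 with $e=\mathbf 1$. Moreover, $\rho(M)<1$ on $\mathbb R^3_+$.*

*Proof.* Put $B=RAR^{-1}$, $y=Rx$ and $\sigma=\mathbf 1+By$. Then $\varphi_i=\log\sigma_i-\log(1+r_i)$ is convex in $\log x$, and $M_{ij}=b_{ij}y_j/\sigma_i$. The row sums of $M$ are less than one, so (H) holds. For $y\gg0$ we have $\det M>0$ and

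$$M^{-1}\mathbf 1=\mathbf 1+\operatorname{diag}(y)^{-1}B^{-1}\mathbf 1\gg0.$$

Hence $\operatorname{adj}(M)\mathbf 1\gg0$.

In class 32, every $\sigma_i$ exceeds $1+s$, where $s=y_1+y_2+y_3$. Therefore $(M\mathbf 1)_i>s/(1+s)>\operatorname{tr}M$, which is condition (i).

In class 33, it suffices by symmetry to check the first coordinate of condition (ii). Let $\hat B$ be $B$ with its first column replaced by $\big((1+b_{j1}y_1)/(1+y_1)\big)_j$. It has unit diagonal and off-diagonal entries in $(0,1)$. Put $z=(1+y_1,y_2,y_3)^T$, so that $\hat Bz=\sigma$, and put $t_j=z_j/(\hat Bz)_j$. The required inequality becomes

$$t_1+t_2+t_3-1>2\det\hat B\;t_1t_2t_3.\tag{3.9}$$

We prove this for every such $\hat B$ and every $z\gg0$. After multiplication by $\prod_j(\hat Bz)_j$, the difference of the two sides is affine in each off-diagonal entry. It is therefore enough to prove the weak inequality when all these entries are $0$ or $1$, with strict inequality for one such matrix.

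The left side is nonnegative, since $t_j\ge z_j/(z_1+z_2+z_3)$. So we may assume $\det\hat B>0$. In the directed graph of the off-diagonal entries, $\det\hat B$ equals $1$, minus the number of 2-cycles, plus the number of 3-cycles. Up to relabelling, three cases remain.

- The third row has no off-diagonal $1$. Then $t_3=1$ and $\det\hat B=1$, and the inequality reads $t_1+t_2\ge2t_1t_2$. It holds because $t_1,t_2\le1$.
- $\hat Bz=(z_1+z_2,\,z_2+z_3,\,z_3+z_1)^T$. Then $\det\hat B=2$ and $\prod_j(1/t_j-1)=1$. Hence the left side equals $t_1t_2t_3(\sum_j1/t_j-2)$, which is at least $4t_1t_2t_3$ by the AM–GM inequality.
- $\hat Bz=(z_1+z_2+z_3,\,z_2+z_3,\,z_3+z_1)^T$. Then $\det\hat B=1$, and the multiplied difference is $z_2(z_1^2-z_1z_3+z_3^2+z_2z_3)>0$.

This proves (3.9). ∎

**Lemma 3.8.** *For the maps of Theorem 1.3, every nonempty compact set $K=T(K)\subset[0,1]^3$ contained in an open axis or an open face is the fixed point of that axis or face.*

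*Proof.* By Lemmas 3.6 and 3.7, $\rho(M)\le1$ on $K$ and at all fixed points. On an axis, apply Lemma 3.5(iii) to $K\cup\{q_i\}$.

Consider the face $x_3=0$, with fixed point $v=v^3$. By Lemma 3.5(iii) for $K\cup\{v\}$, the set $K$ lies in $Q_+\cup Q_-$, where

$$Q_\pm=\{x\in[0,1]^2:\ \pm(x_1-v_1)\ge0,\ \pm(x_2-v_2)\le0\}.$$

Both rectangles are forward invariant, since on $[0,1]^2$ each $T_i$ is nondecreasing in $x_i$ and nonincreasing in the other variable.

Let $\ell=(\log x_1)/e_1-(\log x_2)/e_2$. For the two models, the increment $\ell\circ T-\ell$ equals

$$(a_{21}-1)x_1-(a_{12}-1)x_2\qquad\text{and}\qquad\log\frac{1+b_{21}y_1+y_2}{1+y_1+b_{12}y_2},$$

respectively. It vanishes at $v$ and is strictly monotone in $x_1$ and $x_2$, in opposite directions. So it has a constant nonzero sign on $Q_+\setminus\{v\}$.

Suppose that $K$ meets $Q_+\setminus\{v\}$. The maximum of $\ell$ on $K$ is then attained in $Q_+\setminus\{v\}$. Any preimage in $K$ of the maximizer also lies there, because $Q_-$ is forward invariant. Either this preimage or the image of the maximizer has a larger value of $\ell$, a contradiction. The same argument applies to $Q_-\setminus\{v\}$. ∎

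*Proof of Theorem 1.3.* Let $\Lambda$ be the limit set of a nonzero orbit. It is a compact invariant subset of $[0,1]^3$ on which $\rho(M)\le1$. It does not contain $0$, because $T(x)\ge x$ near $0$ and $T$ vanishes only at $0$.

We use an argument of Butler–McGehee type. Let $z$ be one of the points $q_i$ or $v^k$, and let $J$ be the set of its vanishing coordinates. We claim that

$$\Lambda\cap\{x_J=0\}=\{z\}\quad\Longrightarrow\quad\Lambda=\{z\}.\tag{3.10}$$

Suppose not. Take a small open neighbourhood $V$ of $z$ on which the signs (2.1) persist and whose closure does not contain $\Lambda$. The orbit enters and leaves $V$ infinitely often, and some of its visits come arbitrarily close to $z$. In class 32, the coordinates $x_J$ do not increase during a visit. So the first points after these visits accumulate at a point of $\Lambda\setminus V$ with $x_J=0$. In class 33, the coordinates $x_J$ do not decrease during a visit, and the same conclusion holds for the last points before these visits. Both conclusions contradict the hypothesis of (3.10).

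There are now three possibilities. If $\Lambda$ meets an axis, then Lemma 3.8 and (3.10) give $\Lambda=\{q_i\}$. If $\Lambda$ meets a face but no axis, they give $\Lambda=\{v^k\}$. Otherwise $\Lambda\subset\Omega$, and Theorem 1.2 gives $\Lambda=\{p\}$. Thus every orbit converges.

To determine the stability of $p$, take $n$ in (3.7) to be the left Perron vector of $M(p)$. Then $n^\perp$ is invariant under $M(p)$. The eigenvalues of $DT(p)$ are therefore $1-\rho(M(p))\in[0,1)$ and those of $I-N$.

In class 33, the eigenvalues of $I-N$ lie in $\mathbb D$, by Step 3 of the proof of Theorem 1.2. So $p$ is asymptotically stable. By (2.1), no positive orbit converges to a boundary fixed point. This proves (b).

In class 32, $\operatorname{tr}N<0$, so $DT(p)$ has an eigenvalue outside the closed unit disc. The same is true at each $v^k$, where the $2\times2$ block of $M$ for the species present has negative determinant. By the centre-stable manifold theorem, the points whose orbits remain near one of these four fixed points form a null set. Preimages of null sets under $T$ are null, because $T$ is analytic and $\det DT\not\equiv0$. Hence almost every orbit converges to some $q_i$. This proves (a). ∎

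## 4. Discussion

Theorem 1.1 compares the discs of centre $1-\alpha$ and radius $\alpha$, for $0<\alpha\le1$. The largest is the unit disc of the discrete Markus–Yamabe problem. Confining the Jacobian eigenvalues to such a disc guarantees global stability exactly when $\alpha\le1/2$. The restriction to the plane is also necessary: the polynomial map of $\mathbb R^3$ constructed in [3] has all Jacobian eigenvalues equal to $1/2$ and has an unbounded orbit.

For Ricker maps with the carrying simplex condition $r_i\sum_ja_{ij}<1$, both parts of Theorem 1.3 apply. Together with the results recalled in Section 1.1, this confines nonconvergent orbits to classes 26–31, as in the continuous-time classification.

Several questions remain open. We have not settled class 32 for Leslie–Gower maps with arbitrary growth rates, or for the Atkinson–Allen model. Our method also gives no count of the invariant closed curves in classes 26–31, where such curves exist. Finally, we do not know whether $\mathbb D$ is maximal among all open spectral regions that force global stability in the plane.
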